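# Densities for the limits of reinforced processes: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many reinforced processes converge to a random limit whose law is known only to have no atoms. We give a general criterion under which the limit has a density and the conditional central limit theorem holds in total variation. The main hypothesis is that the conditional covariances approach their random limit with errors $\varepsilon_n$ satisfying $\sum\varepsilon_n^2/n<\infty$. This is sharp: for every monotone rate violating it, we construct an urn that satisfies the usual conditional central limit theorem and has a singular limit. We prove the conjecture of Berti, Crimaldi, Pratelli and Rigo on urns with random barriers, for any number of colours, and show that the limit law is equivalent to Lebesgue measure between the barriers. We also prove absolute continuity for stochastic approximations converging to a manifold of equilibria. This applies to interacting urns, graph-based urns and vertex-reinforced random walk on $\mathbb Z$.

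## 1. Introduction and results

### 1.1 What was known

The limit proportion of Pólya's urn has a beta law. For most variants the law of the limit $Z$ is unknown. The main general tool is the almost sure conditional central limit theorem (CLT) of [4, 7]: given the past, the law of $\sqrt n(Z-Z_n)$ converges weakly to a Gaussian law.

Aletti, May and Secchi [3] used this CLT to show that the limit of a randomly reinforced urn with equal reinforcement means has no atoms; see also [21]. In [3, §5] they raise the question of absolute continuity and explain that their method cannot answer it. For i.i.d. reinforcements without barriers, the question can be treated by embedding the urn in independent branching processes (see [14]), and we claim no novelty in that case. That independence is lost with barriers, with time-dependent or adaptive reinforcements, and with interaction. For networks of interacting urns, absence of atoms in $(0,1)$ is proved in [1].

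Urns with barriers were introduced in [2]. Berti, Crimaldi, Pratelli and Rigo [5] proved convergence, the conditional CLT and absence of atoms for two colours with *identical* bounded reinforcements. They conjectured that equal means suffice. They also proposed extensions to many colours and to unbounded or conditionally independent reinforcements.

### 1.2 The criterion

Fix a filtration $(\mathcal F_n)$. Write $E_n,P_n$ for conditioning on $\mathcal F_n$, and $\Delta Y_n=Y_{n+1}-Y_n$. Matrix norms are operator norms, and $d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. In hypotheses on random series, finitely many initial terms may be infinite or undefined.

**Theorem 1.** *Let $Z_{n+1}=Z_n+\gamma_n\xi_n$ be an adapted process in $\mathbb R^d$, where $\gamma_n\asymp n^{-\gamma}$ is deterministic and $\gamma>1/2$. Put $\tau_n=\sum_{k\ge n}\gamma_k^2$. Let $p>2$, let $\Sigma$ be a random positive definite matrix, and let $\Omega_0$ be an event on which*
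$$\limsup_n E_n|\xi_n|^p<\infty,\qquad \sum_n|E_n\xi_n|^2<\infty,\qquad \sum_n\frac{\|E_n\xi_n\xi_n^{\top}-\Sigma\|^2}{n}<\infty .$$
*Then $Z_n$ converges a.s. on $\Omega_0$, and its limit $Z$ satisfies $P(\Omega_0\cap\{Z\in A\})=0$ for every Lebesgue null set $A$. Moreover,*
$$d_{TV}\big(P_n(Z\in\cdot),\ \mathcal N(Z_n,\tau_n\Sigma)\big)\to0\quad\text{a.s. on }\Omega_0 .$$

The increments may be discrete and the process need not be Markov. Both $\Sigma$ and $\Omega_0$ may depend on the whole trajectory.

### 1.3 Urns with barriers

There are $d\ge2$ colours. The composition $N_n\in(0,\infty)^d$ starts from a fixed $N_0$. Put $S_n=\sum_jN_{n,j}$ and $Z_n=N_n/S_n$. The barriers $U_j\in(0,1]$ are $\mathcal F_0$-measurable, with $\sum_jU_j>1$.

At step $n$, a colour $\chi_n$ and a vector $B_n\in[0,\infty)^d$ are drawn. They are $\mathcal F_{n+1}$-measurable and conditionally independent given $\mathcal F_n$, and $P_n(\chi_n=j)=Z_{n,j}$. The update is
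$$\Delta N_{n,j}=B_{n,j}\,\mathbf 1\{\chi_n=j\}\,\iota_{n,j},\qquad \iota_{n,j}=\mathbf 1\{Z_{n,j}<U_j\}.$$
Colour $j$ is *blocked* when $\iota_{n,j}=0$. We assume that for some $p>2$, almost surely,
$$E_nB_{n,j}=m_n\ \text{ for all }j,\qquad \liminf_n m_n>0,\qquad \sup_nE_n|B_n|^p<\infty .$$
Put $q_{n,j}=E_nB_{n,j}^2$ and
$$\mathcal P_U=\Big\{z:\sum_jz_j=1,\ 0<z_j<U_j\ \forall j\Big\},\qquad V(z,q)=\sum_jq_jz_j(e_j-z)(e_j-z)^\top .$$
Densities refer to Lebesgue measure on the hyperplane $\sum_j z_j=1$.

**Theorem 2.**

*(a) Almost surely $Z_n\to Z\in\mathcal P_U$.*

*(b) The limit $Z$ has a density in each of the following cases:*

- *(i) $m_n$ and $q_n$ are nonrandom;*
- *(ii) $\sum_n(|m_n-m|^2+|q_n-q|^2)/n<\infty$ a.s., for some random $m,q$.*

*In case (ii), and in case (i) if $m_n\to m$ and $q_n\to q$, the conditional law of $\sqrt n(Z-Z_n)$ given $\mathcal F_n$ converges a.s. in total variation to $\mathcal N(0,V(Z,q)/m^2)$.*

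*(c) If each $B_n$ is independent of $\sigma(\mathcal F_n,\chi_n)$, then the law of $Z$ given $U$ is equivalent to Lebesgue measure on $\mathcal P_U$.*

The model of [5], with barriers $L<U$, is the case $d=2$, $(U_1,U_2)=(U,1-L)$, with the independence in (c). Thus Theorem 2 proves the conjecture of [5]. The limiting variance is $Z(1-Z)\big((1-Z)q_1+Zq_2\big)/m^2$, where $Z$ now denotes the first coordinate.

The square-summability in Theorems 1 and 2(b)(ii) cannot be weakened.

**Theorem 3.** *Let $\varepsilon_n\downarrow0$ with $\sum\varepsilon_n^2/n=\infty$. There is a two-colour urn as above, without barriers, in which $B_{n,1}=B_{n,2}\in\{1,2,3\}$ has a conditional law depending only on $(n,Z_n)$, and*
$$m_n=2,\qquad |q_{n,j}-9/2|\le\varepsilon_n ,$$
*with the following property. The almost sure conditional CLT holds in the weak sense and $Z$ has no atoms, but the law of $Z$ is singular.*

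For example, errors $O((\log n)^{-a})$ force a density if and only if $a>1/2$.

### 1.4 Stochastic approximation

Let $F$ be a smooth vector field on an open subset of $\mathbb R^\ell$. Let $\Gamma$ be a smooth $d$-dimensional submanifold of zeros of $F$, with $d\ge1$. Assume that at each $x\in\Gamma$ the matrix $F'(x)$ has $\ell-d$ eigenvalues with negative real part. Let $\Pi(x)$ be the projection onto $T_x\Gamma$ along the range of $F'(x)$. Let $Q$ be a locally Lipschitz symmetric matrix function such that $\Pi Q\Pi^\top$ is positive semidefinite of rank $d$ on $\Gamma$.

**Theorem 4.** *Let $x_{n+1}=x_n+\gamma_n(F(x_n)+\eta_n)$ be adapted, with deterministic $\gamma_n\asymp n^{-\gamma}$ and $1/2<\gamma\le1$. Let $p>2$, and let $\Omega_0$ be an event on which $x_n\to x_\infty\in\Gamma$ and*
$$\limsup_nE_n|\eta_n|^p<\infty,\qquad\sum_n|E_n\eta_n|^2<\infty,\qquad\sum_n\frac{\|E_n\eta_n\eta_n^\top-Q(x_n)\|^2}{n}<\infty .$$
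*Then $P(\Omega_0\cap\{x_\infty\in A\})=0$ for every Borel set $A\subset\Gamma$ of zero $d$-dimensional volume.*

Section 6 applies this to four well-studied models.

### 1.5 Related ideas and conventions

Comparison with a Gaussian law with frozen coefficients is used for stochastic differential equations in [13]. For Brownian integrals and a deterministic reference covariance, Eldan, Mikulincer and Zhai [8] obtain a square-type entropy bound from Girsanov's theorem. Proposition 5 below is a counterpart for discrete increments and a random reference covariance, where Girsanov's theorem is unavailable. The threshold is analogous to the square Dini condition for elliptic measure [9], and Theorem 3 to the singular diffusions of [10].

Outside Section 2, constants in $O(\cdot)$ and $\asymp$ may be random unless we say otherwise. We may and do assume $2<p\le3$. We use two standard facts about $\mathcal F_{n+1}$-measurable variables $Y_n$:

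- **(F1)** $\sum|Y_n|<\infty$ a.s. on $\{\sum E_n|Y_n|<\infty\}$.
- **(F2)** $\sum(Y_n-E_nY_n)$ converges a.s. on $\{\sum E_n|Y_n|^2<\infty\}$.

We also use Abel summation in this form: if $\delta>0$ and $\sum n^\delta y_n$ converges, then $\sum_{k\ge n}y_k=o(n^{-\delta})$.

## 2. The main estimate

Let $Z_k\in\mathbb R^d$ and positive definite matrices $C_k$ be adapted. We regard $\mathcal N(Z_k,C_k)$ as a forecast of $Z=\lim Z_k$. Where the limit does not exist, set $Z=\partial$, an extra point.

Fix a deterministic sequence $\tau_k$ strictly decreasing to $0$, and put $h_k=1-\tau_{k+1}/\tau_k$. Define
$$u_k=C_k^{-1/2}\Delta Z_k,\qquad D_k=-C_k^{-1/2}(\Delta C_k)C_k^{-1/2},\qquad s_k=|u_k|+\|D_k\|^{1/2},$$
$$a_k=|E_ku_k|+\|E_k(u_ku_k^\top-D_k)\|,\qquad\theta_k=\min(a_k,\ a_k^2/h_k),\qquad r_k=\theta_k+E_ks_k^p ,$$
with $r_k=\infty$ where $E_ks_k^p=\infty$. For $K\ge1$ and $0<\varepsilon\le1$, let
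$$G_n(K,\varepsilon)=\Big\{K^{-1}\tau_kI\le C_k\le K\tau_kI\ \text{ for all }k\ge n,\quad\sum_{k\ge n}r_k\le\varepsilon\Big\}.$$

**Proposition 5.** *There is $c=c(d,K)$ such that, almost surely,*
$$d_{TV}\big(P_n(Z\in\cdot),\mathcal N(Z_n,C_n)\big)\le c\sqrt\varepsilon+P_n\big(G_n(K,\varepsilon)^c\big).$$

The proof multiplies the forecast densities by a correction $e^{-\Lambda}$ that makes them supermartingales. The correction is linear in the errors $a_k$. Evaluated at the terminal point, however, its expectation is quadratic in them.

*Proof.* Throughout, $c$ denotes constants depending only on $d$ and $K$.

**Step 1: stopping.** Call step $k\ge n$ *active* if

- $K^{-1}\tau_lI\le C_l\le K\tau_lI$ for $n\le l\le k$,
- $\sum_{l=n}^kr_l\le\varepsilon$, and
- $s_l\le1/2$ for $n\le l<k$.

This is an $\mathcal F_k$-event. Let $G$ be the event that all steps $k\ge n$ are active. Since $P_k(s_k>1/2)\le8r_k$,
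$$P_n(G^c)\le P_n(G_n(K,\varepsilon)^c)+8\varepsilon. \tag{1}$$

Modify the pair $(Z_k,C_k)$ after time $n$ as follows. It performs step $k$ if that step is active and $s_k\le1/2$, and otherwise it does not move. Nothing changes on $G$.

At an active step, the modification changes $a_k$ by at most $E_k[(s_k+s_k^2);s_k>1/2]\le6E_ks_k^p$. The map $a\mapsto\min(a,a^2/h_k)$ is 2-Lipschitz.

From now on, all indexed quantities refer to the modified pair. Thus $s_k\le1/2$ always, $s_k=a_k=0$ at inactive steps, and
$$\sum_{k\ge n}(\theta_k+\rho_k)\le13\varepsilon,\qquad\text{where }\rho_k=E_ks_k^3 . \tag{2}$$

**Step 2: a Hardy inequality.** For $n\le k\le l$, put $\omega_{kl}=(\tau_l/\tau_k)^{1/2}$ and $A_k=\sum_{l\ge k}\omega_{kl}a_l$. The inequalities $h/2\le1-\sqrt{1-h}$ and $h/2\le(1-h)^{-1/2}-1$ give, by telescoping,
$$\sum_{l\ge k}h_l\omega_{kl}\le2,\qquad\sum_{k\le l}h_k\omega_{kl}\le3 .$$
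We have $a_l^2=\theta_l\max(a_l,h_l)$ and $\max(a_l,h_l)\le h_l+\theta_l$. By Cauchy–Schwarz and (2), $A_k^2\le c\sum_{l\ge k}\omega_{kl}\theta_l$. Hence
$$A_k\le c,\qquad\sum_{k\ge n}h_kA_k^2\le c\varepsilon. \tag{3}$$

**Step 3: moments of the forecast error.** Fix $T>n$ and a standard Gaussian vector $\zeta$ independent of $\mathcal F_\infty$. Put
$$X=Z_T+C_T^{1/2}\zeta,\qquad Y_k=C_k^{-1/2}(X-Z_k)\quad(n\le k<T).$$
We claim that when step $k$ is active,
$$E_{k+1}(1+|Y_k|)^3\le c,\qquad |E_kY_k|+\|E_kY_kY_k^\top-I\|\le c\,(E_kA_k^2)^{1/2}. \tag{4}$$

Work on that event. For $l\ge k$, put $v_l=C_k^{-1/2}\Delta Z_l$ and $\hat C_l=C_k^{-1/2}C_lC_k^{-1/2}$. At an active step $l$ we have $\|C_k^{-1/2}C_l^{1/2}\|\le K\omega_{kl}$ and $C_{l+1}\le\frac54C_l$. At other steps nothing moves. So for all $l\ge k$,
$$|v_l|\le c,\qquad0\le\hat C_l\le cI,\qquad|E_lv_l|+\|E_l(v_lv_l^\top+\Delta\hat C_l)\|\le c\,\omega_{kl}a_l. \tag{5}$$

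Take traces, telescope and use (3). This gives $E_j\sum_{l\ge j}|v_l|^2\le c$ for all $j\ge k$. The same bound holds for the bounded martingale differences $\tilde v_l=v_l-E_lv_l$. Therefore
$$E_j\Big(\sum_{l\ge j}|\tilde v_l|^2\Big)^2\le2E_j\sum_{l\ge j}|\tilde v_l|^2\Big(|\tilde v_l|^2+E_{l+1}\sum_{i>l}|\tilde v_i|^2\Big)\le c .$$
Burkholder's inequality and $\sum_l|E_lv_l|\le cA_k\le c$ now give
$$E_j\sup_{i\ge j}\Big|\sum_{l=j}^iv_l\Big|^4\le c\qquad(j\ge k). \tag{6}$$
These bounds also show that the modified sequence $Z_l$ converges a.s.

Put $R_l=\sum_{i=k}^{l-1}v_i$, so that $Y_k=R_T+C_k^{-1/2}C_T^{1/2}\zeta$. The first part of (4) follows from (5) and (6) with $j=k+1$. For the second part, $E_kY_k=E_k\sum_{l=k}^{T-1}E_lv_l$, and since $\hat C_k=I$,
$$E_kY_kY_k^\top-I=E_k\sum_{l=k}^{T-1}\Big[E_l(v_lv_l^\top+\Delta\hat C_l)+R_l(E_lv_l)^\top+(E_lv_l)R_l^\top\Big].$$
By (5), both are bounded in norm by $cE_k[A_k(1+\sup_l|R_l|)]$. Cauchy–Schwarz and (6) complete the proof of (4).

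**Step 4: a supermartingale for each $x$.** Let $g_k$ be the density of $\mathcal N(Z_k,C_k)$. Fix $x\in\mathbb R^d$, and put $y=C_k^{-1/2}(x-Z_k)$ and $w=w_k(x)=1+|y|$. We drop the index $k$ from $u,D,s$. Since $|u|\le s$ and $\|D\|\le s^2\le1/4$, the quantity $\lambda=\log(g_{k+1}(x)/g_k(x))$ satisfies
$$\begin{aligned}\lambda&=-\tfrac12\log\det(I-D)-\tfrac12(y-u)^\top(I-D)^{-1}(y-u)+\tfrac12|y|^2\\&=y\cdot u-\tfrac12|u|^2+\tfrac12\operatorname{tr}D-\tfrac12y^\top Dy+O(s^3w^2).\end{aligned}$$
Put
$$\pi_k(x)=y\cdot u+\tfrac12\operatorname{tr}\big[(uu^\top-D)(yy^\top-I)\big].$$
If $sw\le1$, then $e^\lambda=1+\pi_k(x)+O(s^3w^3)$. If $sw>1$, then both $\lambda$ and $\pi_k(x)$ are $O(s^3w^3)$. So there is $c_0=c_0(d)$ such that in either case
$$\exp(\lambda-c_0s^3w^3)\le1+\pi_k(x)+c_0s^3w^3 .$$
Write $\bar\pi_k(x)=E_k\pi_k(x)$, a quadratic polynomial in $x$ with $\mathcal F_k$-measurable coefficients. Then
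$$E_k\exp(\lambda-c_0s^3w^3)\le\exp\big(\bar\pi_k(x)+c_0\rho_kw^3\big).$$
Iterating gives $E_n[g_T(x)e^{-\Lambda(x)}]\le g_n(x)$, where
$$\Lambda(x)=\sum_{k=n}^{T-1}\big[\bar\pi_k(x)+c_0(s_k^3+\rho_k)w_k(x)^3\big].$$
Given $\mathcal F_T$, the variable $X$ has density $g_T$. Integrating in $x$, we obtain for every Borel $f\ge0$
$$E_n\big[f(X)e^{-\Lambda(X)}\big]\le\int fg_n. \tag{7}$$

**Step 5: conclusion.** By (4),
$$E_n\Lambda(X)\le c\,E_n\sum_{k=n}^{T-1}\Big[\rho_k+a_k(E_kA_k^2)^{1/2}\Big].$$
If $a_k>h_k$, the second term in the bracket is at most $c\theta_k$. Otherwise it is at most $a_k^2/h_k+h_kE_kA_k^2=\theta_k+h_kE_kA_k^2$. So (2) and (3) give $E_n\Lambda(X)\le c\varepsilon$, uniformly in $T$.

Let $\psi:\mathbb R^d\to[0,1]$ be continuous. Apply (7) with $f=e^{t\psi}$, then Jensen's inequality and Hoeffding's lemma:
$$tE_n\psi(X)-c\varepsilon\le\log\int e^{t\psi}g_n\le t\int\psi g_n+t^2/8 .$$
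Take $t=\sqrt\varepsilon$ and let $T\to\infty$. On $G$, the variable $X$ converges a.s. to the limit $Z\in\mathbb R^d$ of the original process. Hence
$$E_n[\psi(Z);G]\le\int\psi g_n+c\sqrt\varepsilon .$$
Almost surely this holds for a countable dense family of compactly supported $\psi$. By regularity of measures it then holds for the indicators of all Borel sets. Together with (1), this proves the proposition. ∎

**Corollary 6.** *Suppose that on an event $\Omega_0$ all eigenvalues of $C_k$ are $\asymp\tau_k$ and $\sum r_k<\infty$. Then, a.s. on $\Omega_0$, the sequence $Z_k$ converges and*
$$d_{TV}\big(P_n(Z\in\cdot),\mathcal N(Z_n,C_n)\big)\to0.$$
*Moreover, $P(\Omega_0\cap\{Z\in A\})=0$ for every null set $A$.*

*Proof.* The events $G_n(K,\varepsilon)$ increase with $n$. By Lévy's 0–1 law, $P_n(G_n(K,\varepsilon)^c)\to0$ a.s. on their union. Each point of $\Omega_0$ lies in this union for some integer $K$ and all rational $\varepsilon$. So the total variation distance tends to $0$ a.s. on $\Omega_0$.

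If $A$ is a Borel null set or $A=\{\partial\}$, it follows that $\mathbf 1\{Z\in A\}=\lim P_n(Z\in A)=0$ a.s. on $\Omega_0$. ∎

## 3. Proof of Theorem 1

For real numbers $\delta_k$, let $\bar\delta_n=\frac1n\sum_{k<n}\delta_k$. Then
$$\sum_n\delta_n^2/n<\infty\quad\Longrightarrow\quad\bar\delta_n\to0\ \text{ and }\ \sum_n\bar\delta_n^2/n<\infty. \tag{8}$$
Indeed, $\bar\delta_n^2\le\frac1n\sum_{k<n}\delta_k^2$. The first conclusion follows from Kronecker's lemma, and the second by exchanging the order of summation.

We have $\tau_n\asymp n\gamma_n^2$ and $h_n\asymp1/n$. Put $V_n=E_n\xi_n\xi_n^\top$, with $V_n=0$ where $E_n|\xi_n|^2=\infty$. Define
$$\bar V_n=\frac1n\Big(I+\sum_{k=1}^{n-1}V_k\Big),\qquad C_n=\tau_n\bar V_n .$$
On $\Omega_0$, (8) gives $\bar V_n\to\Sigma$ and $\sum\|V_n-\bar V_n\|^2/n<\infty$. Also
$$-\Delta C_n=\gamma_n^2\bar V_n-\frac{\tau_{n+1}}{n+1}(V_n-\bar V_n).$$
Consequently, on $\Omega_0$,
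$$\|D_n\|=O(1/n),\qquad E_ns_n^p=O(n^{-p/2}),\qquad a_n=O\big(n^{-1/2}|E_n\xi_n|+n^{-1}\|V_n-\bar V_n\|\big).$$
Thus $\sum a_n^2/h_n<\infty$, and Corollary 6 applies. Since $\bar V_n\to\Sigma$, we may replace $C_n$ by $\tau_n\Sigma$ in its conclusion. ∎

## 4. Proof of Theorem 2

### 4.1 Convergence

By Cauchy–Schwarz, there is a random $c>0$ such that for all large $n$ and all $t\ge\min_iN_{0,i}$,
$$E_n\frac{B_{n,j}}{t+B_{n,j}}\ge\frac{m_n^2}{tm_n+q_{n,j}}\ge\frac ct . \tag{9}$$
Hence, for large $n$,
$$E_n\Big[\frac1{N_{n,j}}-\frac1{N_{n+1,j}}\Big]=\frac{\iota_{n,j}}{S_n}E_n\frac{B_{n,j}}{N_{n,j}+B_{n,j}}\ge\frac{c\,\iota_{n,j}}{S_nN_{n,j}} .$$
The left sides are nonnegative, and their sum has expectation at most $1/N_{0,j}$. Thus $b_{n,j}:=\iota_{n,j}/(S_nN_{n,j})$ is a.s. summable.

From $x-x^2/2\le\log(1+x)\le x$ for $x\ge0$, we get
$$E_n\Delta\log N_{n,j}=\iota_{n,j}m_n/S_n+O(b_{n,j}),\qquad E_n(\Delta\log N_{n,j})^2=O(b_{n,j}).$$
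By (F2), there are a.s. convergent sequences $c_{n,j}$ such that
$$N_{n,j}=e^{H_n-L_{n,j}+c_{n,j}},\qquad H_n=\sum_{k<n}\frac{m_k}{S_k},\qquad L_{n,j}=\sum_{k<n}(1-\iota_{k,j})\frac{m_k}{S_k}.$$

Since $\sum_j U_j>1$, some colour is unblocked at each time. So $\sum_j(H_n-L_{n,j})\ge H_n$. If $S_n$ were bounded, then $H_n\to\infty$ and hence $\prod_jN_{n,j}\to\infty$, which is absurd. Thus $S_n\to\infty$.

Write
$$Z_{n,j}=e^{c_{n,j}-L_{n,j}}/W_n,\qquad W_n=\sum_ie^{c_{n,i}-L_{n,i}} .$$
Each $L_{n,i}$ is nondecreasing in $n$, so $W_n\le(1+o(1))W_k$ as $n\ge k\to\infty$.

Suppose $L_{\infty,j}=\infty$ for some $j$. Let $k=k(n)$ be the last time before $n$ at which $j$ is blocked. Then $k\to\infty$ and $L_{n,j}-L_{k,j}=m_k/S_k\to0$. Therefore
$$\liminf_nZ_{n,j}\ge\liminf_nZ_{k(n),j}\ge U_j>0 .$$
The numerator of $Z_{n,j}$ tends to $0$, so $W_n\to0$. This forces $L_{\infty,i}=\infty$ for every $i$. The same argument then gives $\liminf_n Z_{n,i}\ge U_i$ for every $i$, contradicting $\sum_i U_i>1$.

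Hence all $L_{\infty,j}$ are finite, and $Z_n\to Z$ with every $Z_j>0$. If $Z_j>U_j$, then $N_{n,j}$ is eventually constant and $Z_j=0$, a contradiction. So $Z_j\le U_j$.

Finally, $m_n\min_jZ_{n,j}\le E_n\Delta S_n\le m_n$. By (F2), Kronecker's lemma, and (F1) applied to $|B_n|^pn^{-p/2}$,
$$S_n=\sum_{k<n}E_k\Delta S_k+o(n^{2/3}),\qquad S_n\asymp n,\qquad|B_n|=o(\sqrt n). \tag{10}$$

### 4.2 The limit is not on a barrier

The argument is in the spirit of Pemantle's nonconvergence method [17]. With $\beta_n=\Delta S_n$, we have
$$\Delta Z_n=\frac{\beta_n}{S_n+\beta_n}(e_{\chi_n}-Z_n). \tag{11}$$
Fix a nonempty proper set $J$ of colours, and let $\Omega_J$ be the event that $\{j:Z_j=U_j\}=J$. It suffices to show $P(\Omega_J)=0$.

Put $z_n=\sum_{j\in J}Z_{n,j}$ and $Y_n=z_n-\sum_{j\in J}U_j$. On $\Omega_J$ we have $Y_n\to0$, and the colours outside $J$ are eventually unblocked. We make three observations on $\Omega_J$.

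1. *Overshoot.* The quantity $N_{n,j}-U_jS_n$ can increase only from a negative value, and by at most $|B_n|$. So $Y_n^+=o(n^{-1/2})$ by (10).

2. *Drift.* For large $n$,
$$E_n\big[\beta_n(\mathbf 1\{\chi_n\in J\}-z_n)\big]=m_n(1-z_n)\Big(\sum_{j\in J}\iota_{n,j}Z_{n,j}-z_n\Big)\le0.$$
By (11), $(E_n\Delta Y_n)^+=O(n^{-2})$.

3. *Noise.* We have $E_n|\Delta Y_n|^p=O(n^{-p})$ and $P_n(\Delta Y_n\ge0)\ge z_n$. By (9), $E_n(\Delta Y_n)^-\ge c/n$ eventually. The general inequality $\operatorname{Var}\xi\ge P(\xi\ge0)(E\xi^-)^2$ gives $\liminf n^2\operatorname{Var}_n(\Delta Y_n)>0$.

Let $\eta_n=\Delta Y_n-E_n\Delta Y_n$. Observations 1 and 2, with $Y_n\to0$, imply
$$\liminf_n\sqrt n\sum_{k\ge n}\eta_k\ge0\quad\text{a.s. on }\Omega_J. \tag{12}$$

Fix an integer $K\ge1$, and enlarge the filtration by one independent fair sign per step. Let $\eta_k'=\eta_k$ if $E_k\eta_k^2\ge K^{-1}k^{-2}$ and $E_k|\eta_k|^p\le Kk^{-p}$. Otherwise let $\eta_k'=\pm1/k$, using the new sign.

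Then $T_n=\sqrt n\sum_{k\ge n}\eta_k'$ satisfies $E_nT_n=0$ and $E_nT_n^2\ge1/K$. By the Burkholder and Minkowski inequalities, $E_n|T_n|^p$ is bounded by a deterministic constant. Hölder's inequality therefore bounds $E_nT_n^-=\frac12E_n|T_n|$ from below. The Paley–Zygmund inequality gives a deterministic $\delta>0$ with $P_n(T_n\le-\delta)\ge\delta$ for all $n$. By Lévy's 0–1 law, a.s. $T_n\le-\delta$ infinitely often.

By observation 3, almost every point of $\Omega_J$ has some $K$ for which $\eta_k'=\eta_k$ eventually. This contradicts (12) unless $P(\Omega_J)=0$. Part (a) is proved.

### 4.3 Density and total variation

Identify the hyperplane with $\mathbb R^{d-1}$ by dropping the last coordinate. The matrix $V(z,q)$ is linear in $q$ and polynomial in $z$. It is positive definite when all $z_j$ and $q_j$ are positive.

Put $M_n=S_0+\sum_{k<n}m_k\asymp n$. Given a compact set $\mathcal K\subset\mathcal P_U$, call time $n$ *good* if $Z_n\in\mathcal K$ and $|S_n-M_n|\le n^{2/3}$. No colour is blocked at a good time. By (a) and (10), there is a.s. a set $\mathcal K$ for which all large times are good.

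Let $\delta=\min(1/3,p-2)$. For $x\ge0$ we have $|x-\frac x{1+x}|\le x^2$ and $|x^2-\frac{x^2}{(1+x)^2}|\le2x^p$. So (11) gives, at large good times,
$$E_n\Delta Z_n=O(n^{-2}),\quad E_n|\Delta Z_n|^p=O(n^{-p}),\quad E_n\Delta Z_n\Delta Z_n^\top=\frac{V(Z_n,q_n)}{M_n^2}+O(n^{-2-\delta}). \tag{13}$$

*Case (i).* The deterministic vector $t_n=\sum_{k\ge n}q_k/M_k^2$ has coordinates $\asymp1/n$. Take $\tau_n=1/n$ and $C_n=V(Z_n,t_n)$. Then
$$-\Delta C_n=\frac{V(Z_n,q_n)}{M_n^2}-\big[V(Z_{n+1},t_{n+1})-V(Z_n,t_{n+1})\big].$$
The bracket is $O(|\Delta Z_n|/n)$. By Taylor's formula and (13), its conditional mean is $O(n^{-3})$. Hence, at large good times,
$$\text{the eigenvalues of }C_n\text{ are }\asymp1/n,\qquad r_n\le a_n+E_ns_n^p=O(n^{-1-\delta}+n^{-p/2}). \tag{14}$$
Corollary 6 applies. If $m_n\to m$ and $q_n\to q$, then $nC_n\to V(Z,q)/m^2$.

*Case (ii).* A subsequence of $(m_n,q_n)$ tends to $(m,q)$, so $m>0$ and $q_j\ge m^2$. By (8), $\sum|M_n/n-m|^2/n<\infty$. By (13) and (F2), $\sum n^{1/3}\Delta Z_n$ converges, so $Z_n-Z=o(n^{-1/3})$. Now (13) verifies the hypotheses of Theorem 1 with $\gamma_n=1/n$ and $\Sigma=V(Z,q)/m^2$.

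Part (b) is proved.

### 4.4 Equivalence to Lebesgue measure

Under the hypothesis of (c), conditioning on $U$ reduces the problem to constant barriers. The constants in (13) and (14) are then deterministic for each $\mathcal K$. Absolute continuity follows from (b)(i).

Conversely, let $A\subset\mathcal P_U$ have positive measure. Let $x\in A$ be a Lebesgue density point, and let $\mathcal K\subset\mathcal P_U$ be a closed ball centred at $x$. Put
$$\Omega_n^x=\{|Z_n-x|\le n^{-1/2},\ |S_n-M_n|\le\tfrac12n^{2/3}\}.$$

We first show that $P(\Omega_n^x)>0$ for large $n$. Consider a steered urn that uses the same vectors $B_k$ but always draws the first colour $j$ minimizing $N_{k,j}/x_j$. This colour has $Z_{k,j}\le x_j<U_j$, so it is unblocked. Hence $S_n-M_n=o(n^{2/3})$ a.s. in the steered urn. Moreover,
$$\max_j\frac{N_{n,j}}{x_j}-\min_j\frac{N_{n,j}}{x_j}=O\big(1+\max_{k<n}|B_k|\big)=o(\sqrt n),$$
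so $Z_n-x=o(n^{-1/2})$. The steered urn thus satisfies the two conditions defining $\Omega_n^x$ with probability tending to $1$. Given $B_0,\dots,B_{n-1}$, the true urn makes the same first $n$ draws with positive probability. So $P(\Omega_n^x)>0$ for large $n$.

Next, start on $\Omega_n^x$ and stop at the first time that is not good. The stopped process $S_k-M_k$ is a martingale with bounded conditional variances. By the Hájek–Rényi inequality for martingales, the conditional probability that it moves by more than $\frac12k^{2/3}$ between time $n$ and some time $k$ is $O(\sum_{k\ge n}k^{-4/3})$. By (13), the stopped process $Z_k-Z_n$ has total drift $O(1/n)$, and its martingale part has total variance $O(1/n)$. By Doob's inequality, $Z_k$ leaves $\mathcal K$ with conditional probability $O(1/n)$.

So the conditional probability that all times $k\ge n$ are good tends to $1$, uniformly on $\Omega_n^x$. Proposition 5 and (14) show that $P_n(Z\in A)-\mathcal N(Z_n,C_n)(A)\to0$ uniformly on $\Omega_n^x$. Since $x$ is a density point, $\mathcal N(Z_n,C_n)(A)\to1$ uniformly on $\Omega_n^x$. Hence $P(Z\in A)>0$. ∎

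## 5. Proof of Theorem 3

We use a lacunary series to detect singularity, as in Zygmund's treatment of Riesz products [22]. We may assume $\varepsilon_n\le1/2$.

**The urn.** Start with one ball of each colour and take $U=(1,1)$. Let $Z_n$ denote the proportion of the first colour. Let the common reinforcement $B_n\in\{1,2,3\}$ satisfy
$$P_n(B_n=1)=P_n(B_n=3)=\tfrac14+\tfrac12\varepsilon_nf_n,$$
where $f_n\in[-1,1]$ is a function of $(n,Z_n)$ chosen below. Then $m_n=2$ and $q_{n,j}=\frac92+\varepsilon_nf_n$.

For any such choice, $Z_n$ is a bounded martingale with $|\Delta Z_n|\le3/n$. By Theorem 2(a), its limit lies in $(0,1)$. By (13), (F2) and Abel summation,
$$n\sum_{k\ge n}(\Delta Z_k)^2\to\sigma^2:=\tfrac98Z(1-Z)\quad\text{a.s.}$$
For a uniformly integrable martingale with $E\sup_n\sqrt n|\Delta Z_n|<\infty$, this convergence implies the almost sure conditional CLT with variance $\sigma^2$ ([4, 7]; see [5, Lemma 4]). On $\{Z=z\}$ we have $P_n(Z=z)\to1$ a.s., which is incompatible with that CLT. So $Z$ has no atoms.

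Put $\Theta_n=\frac83\arcsin\sqrt{Z_n}$, which converges to some $\Theta\in(0,2\pi)$. Taylor's formula and (13) give
$$E_n\Delta\Theta_n=O(n^{-2}),\quad E_n|\Delta\Theta_n|^3=O(n^{-3}),\quad E_n(\Delta\Theta_n)^2=\frac{2+\frac49\varepsilon_nf_n}{n^2}+O(n^{-7/3}). \tag{15}$$

**The control.** Let $R\ge4$ be a large integer, fixed below as an absolute constant. For $j\ge1$, put $\lambda_j=R^j$ and $\bar\varepsilon_j=\varepsilon_{4\lambda_j^2}$. By monotonicity, $\sum\bar\varepsilon_j^2=\infty$. So there are $\alpha_j>0$ with
$$\sum\alpha_j^2<\infty,\qquad\sum\alpha_j\bar\varepsilon_j=\infty .$$
Replacing $\alpha_j$ by $\sum_i2^{-|i-j|}\alpha_i$, we may also assume $\alpha_i\le2^{|i-j|}\alpha_j$. Define
$$\phi(x,t)=\sum_j\alpha_je^{-\lambda_j^2t}\cos(\lambda_jx),\qquad f_n=\operatorname{sign}\phi_{xx}(\Theta_n,1/n),\qquad f_0=0 .$$
We have $\phi_t=\phi_{xx}$, and by lacunarity $\|\partial_x^k\phi(\cdot,t)\|_\infty=O(t^{-k/2})$ for each $k\ge1$.

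Let $\phi_n=\phi(\Theta_n,1/n)$. By (15) and Taylor's formula,
$$E_n\Delta\phi_n=\tfrac29\varepsilon_nn^{-2}|\phi_{xx}(\Theta_n,1/n)|+O(n^{-4/3}), \tag{16}$$
$$E_n(\Delta\phi_n)^2=O\Big(n^{-2}+n^{-2}\big\|\phi_x\big(\cdot,\tfrac1{n+1}\big)\big\|_\infty^2\Big).$$
By Cauchy–Schwarz,
$$\|\phi_x(\cdot,1/n)\|_\infty^2=O\Big(\sqrt n\sum_j\alpha_j^2\lambda_je^{-\lambda_j^2/n}\Big).$$
The sum $\sum_nn^{-3/2}\lambda e^{-\lambda^2/n}$ is bounded uniformly in $\lambda\ge1$. Hence $\sum E_n(\Delta\phi_n)^2<\infty$, and the martingale part of $\phi_n$ converges a.s.

**The drift diverges.** Let $I_j=\{n:\lambda_j^2\le n<4\lambda_j^2\}$ and $\psi_j(x)=\cos^2(\lambda_jx)$. For $n\in I_j$,
$$\sum_{i\ne j}\alpha_i\lambda_i^2e^{-\lambda_i^2/n}\le32\,\alpha_j\lambda_j^2\sum_{i\ne j}(2R^{-2})^{|i-j|},$$
where for $i>j$ we used $ye^{-y/4}\le32/y$. Fix $R$ so that the right side is at most $\alpha_j\lambda_j^2/(10e)$. Since $|\cos|\ge\cos^2$ and $\sum_{n\in I_j}\lambda_j^2n^{-2}\le1$, we obtain
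$$\sum_{n\in I_j}\frac{\varepsilon_n}{n^{2}}|\phi_{xx}(\Theta_n,1/n)|\ge\frac{\alpha_j\bar\varepsilon_j}e\Big(Q_j-\frac1{10}\Big),\qquad Q_j:=\sum_{n\in I_j}\frac{\lambda_j^2}{n^2}\psi_j(\Theta_n). \tag{17}$$

Now $\psi_j''=2\lambda_j^2(1-2\psi_j)$. So (15) gives, uniformly for $n\in I_j$ as $j\to\infty$,
$$E_n\Delta\psi_j(\Theta_n)=2\lambda_j^2n^{-2}\big(1-2\psi_j(\Theta_n)\big)+o(1/n).$$
Sum over $I_j$ and use $0\le\psi_j\le1$. This yields
$$1\ge\tfrac32-4Q_j+\mu_j+o(1),\qquad\mu_j:=\sum_{n\in I_j}\big(\Delta\psi_j(\Theta_n)-E_n\Delta\psi_j(\Theta_n)\big).$$
Thus $Q_j-\frac1{10}\ge\frac1{40}+\frac14\mu_j+o(1)$.

The conditional variances of the terms of $\mu_j$ sum to $O(1)$. By (F2), $\sum_j\alpha_j\bar\varepsilon_j\mu_j$ converges a.s. Since $\sum\alpha_j\bar\varepsilon_j=\infty$, the sum of (17) over $j$ diverges. By (16), $\phi_n\to+\infty$ a.s.

**Singularity.** We have $|\phi(\Theta,1/n)-\phi_n|=O(\sqrt n|\Theta-\Theta_n|)$. This is bounded in probability, because $E(Z-Z_n)^2=O(1/n)$ and $0<Z<1$. So $\phi(\Theta,1/n)\to\infty$ in probability.

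On the other hand, $\phi(\cdot,1/n)$ converges in $L^2(0,2\pi)$. Choose a deterministic subsequence along which the first convergence holds a.s. and the second holds Lebesgue-a.e. The set of $x\in(0,2\pi)$ at which $\phi(x,1/n)\to\infty$ along this subsequence is null, and it carries the law of $\Theta$. Hence the law of $Z$ is singular. ∎

## 6. Stochastic approximation

### 6.1 Proof of Theorem 4

By a countable covering, it suffices to treat limits in a small neighbourhood $W$ of a point $x_*\in\Gamma$.

Near $\Gamma$, the orbit of $\dot x=F(x)$ starting at $x$ converges to a point of $\Gamma$, and this limit is a $C^2$ function of $x$. This is due to Falconer [11]; its use to remove the drift follows Katzenberger [15]. Let $\Phi$ be this limit map composed with a chart of $\Gamma$. Then $\Phi'F=0$. Differentiating shows that $\Phi'=\Phi'\Pi$ on $\Gamma$, so $\Phi'Q\Phi'^\top$ is positive definite there.

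Let $\Psi$ be a smooth submersion into $\mathbb R^{\ell-d}$ with $\Gamma=\{\Psi=0\}$ near $x_*$ (omit $\Psi$ if $\ell=d$). Then $(\Phi,\Psi)$ is a local coordinate system. Since $\Psi'F$ vanishes on $\Gamma$, we can write $\Psi'F=A\Psi$ with $A$ a continuous matrix function. The eigenvalues of $A(x_*)$ are the nonzero eigenvalues of $F'(x_*)$. After a linear change of $\Psi$, we therefore have $\Psi\cdot A\Psi\le-c|\Psi|^2$ on $W$ for some $c>0$.

Shrinking $W$, extend $\Phi$ and $\Psi$ to compactly supported $C^2$ maps on $\mathbb R^\ell$. Work on $\Omega_0\cap\{x_\infty\in W\}$, and put $Z_n=\Phi(x_n)$ and $Y_n=\Psi(x_n)$. For large $n$,
$$E_n|Y_{n+1}|^2\le|Y_n|^2-2c\gamma_n|Y_n|^2+O(\gamma_n|E_n\eta_n|+\gamma_n^2).$$
The error term is summable. The Robbins–Siegmund theorem [19] states that if nonnegative adapted sequences satisfy $E_nv_{n+1}\le v_n-w_n+b_n$, then $\sum w_n<\infty$ a.s. on $\{\sum b_n<\infty\}$. Hence $\sum\gamma_n|Y_n|^2<\infty$. As $\gamma\le1$, this gives $\sum|Y_n|^2/n<\infty$.

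Put $\zeta_n=F(x_n)+\eta_n$ and $\xi_n=\Delta Z_n/\gamma_n$. For large $n$,
$$\xi_n=\Phi'(x_n)\eta_n+O\big(\min(\gamma_n|\zeta_n|^2,|\zeta_n|)\big).$$
Therefore $E_n|\xi_n|^p=O(1)$, $E_n\xi_n=O(|E_n\eta_n|+\gamma_n)$, and
$$E_n\xi_n\xi_n^\top=\Phi'(x_n)(E_n\eta_n\eta_n^\top)\Phi'(x_n)^\top+O(\gamma_n^{p-2}).$$

For $0<\delta<\gamma-1/2$, the series $\sum n^\delta\Delta Z_n$ converges, by (F2) and Cauchy–Schwarz. So $Z_n-\Phi(x_\infty)=o(n^{-\delta})$. Combined with the bound on $Y_n$, this gives $\sum|x_n-x_\infty|^2/n<\infty$.

Since $\Phi'$ and $Q$ are locally Lipschitz, Theorem 1 applies with $\Sigma=(\Phi'Q\Phi'^\top)(x_\infty)$. As $\Phi$ restricts to a chart of $\Gamma\cap W$, the theorem follows. ∎

### 6.2 Applications

**Interacting urns.** Let $x_{n+1}=(1-\gamma_n)x_n+\gamma_nb_n$ in $[0,1]^\ell$, with $\gamma_n\in(0,1)$ as in Theorem 4. Given $\mathcal F_n$, the coordinates of $b_n$ are independent Bernoulli variables with mean vector $Wx_n$, where $W$ is an irreducible stochastic matrix. This is the model of [1], whose coordinates synchronize to a common random limit.

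Here $F(x)=(W-I)x$ and $\Gamma=\{z\mathbf 1:0<z<1\}$. The spectral condition holds by the Perron–Frobenius theorem, and $Q(z\mathbf 1)=z(1-z)I$. So *the law of the common limit is absolutely continuous on $(0,1)$.*

**Graph-based urns.** In the linear model of [6], at each step every edge of a finite connected graph gives a ball to one of its endpoints. The edges choose independently, with probabilities proportional to the current counts.

For a balanced bipartite graph, Lima [16] proves that the proportions converge to a point of a segment $\mathcal J$, and asks for the law of the limit. The process is a stochastic approximation with $\gamma_n\sim1/n$ and bounded centred noise, whose covariance is a smooth function of the state. Suppose $\mathcal J$ is not a point. By [16, §5], each interior point $v$ of $\mathcal J$ has positive coordinates, and $F'(v)=\operatorname{diag}(v)H$ with $H$ symmetric. This matrix has a simple zero eigenvalue and otherwise negative spectrum. Its kernel is spanned by the vector $\sigma$ equal to $\pm1$ on the two sides of the graph.

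The left null vector is therefore $(\sigma_i/v_i)_i$. Its entries at the two ends of any edge have opposite signs, so the noise has positive variance along it. Hence *the limit law is absolutely continuous on the interior of $\mathcal J$.*

**Vertex-reinforced random walk on $\mathbb Z$.** Tarrès [20, Theorem 1.4], proving a conjecture of Pemantle and Volkov [18], showed that the walk is a.s. eventually confined to five consecutive sites. Their occupation frequencies tend to $0,\frac\alpha2,\frac12,\frac{1-\alpha}2,0$ for a random $\alpha\in(0,1)$. We show that *$\alpha$ has a density.*

There are countably many finite initial paths. Condition on one, and call its endpoint $0$. Restricted to the event that the walk stays in $\{-2,\dots,2\}$ afterwards, its law is dominated by that of the reinforced walk on these five sites with the same current weights. So it suffices to treat the latter walk.

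At its $n$th return to $0$, let $na_n$ be the number of excursions to the left, and $ny_n^\pm$ the number of visits to $\pm2$. Put $x_n=(a_n,y_n^-,y_n^+)$. The next excursion goes left with probability $\pi(x_n)+O(1/n)$, where $\pi=(a+y^-)/(1+y^-+y^+)$.

If it does, let $w$ and $w_0$ be the current weights of $-2$ and $0$. The number $G$ of visits to $-2$ during the excursion satisfies $P(G\ge i)=\prod_{l=0}^{i-1}\frac{w+l}{w_0+w+l}$. This is a beta mixture of geometric laws. For $r\le3$, large $n$ and bounded $x_n$, its $r$th factorial moment is
$$r!\prod_{l=1}^r\frac{w+l-1}{w_0-l}=r!\,(y_n^-)^r+O(1/n).$$
The right side of the origin is symmetric. So the noise hypotheses of Theorem 4 hold with $\gamma_n=1/(n+1)$, $p=3$, a smooth $Q$, and
$$F=\big(\pi-a,\ (\pi-1)y^-,\ -\pi y^+\big).$$
On $\Gamma=\{(a,0,0):0<a<1\}$, the eigenvalues of $F'$ are $0,\ a-1,\ -a$, and $Q=\operatorname{diag}(a(1-a),0,0)$. Since $x_n\to(\alpha,0,0)$ on the event considered, Theorem 4 gives the claim.

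**Parametric martingale posteriors.** The recursion studied in [12] is
$$\vartheta_{n+1}=\vartheta_n+(n+1)^{-1}\mathcal I(\vartheta_n)^{-1}s(\vartheta_n,Y_{n+1}).$$
Here $s$ is the mean-zero score, $\mathcal I$ is the Fisher information, and $Y_{n+1}$ is sampled from the model at $\vartheta_n$. Suppose $\mathcal I$ is positive definite and locally Lipschitz, and the score has locally bounded $p$th moments for some $p>2$. Theorem 4 with $F=0$ and $Q=\mathcal I^{-1}$ shows that *the law of $\lim\vartheta_n$ is absolutely continuous on the interior of the parameter space*, even for discrete data.
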